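\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Additional symmetries and chains of gauge transformations]{Additional symmetries and arbitrary chains of gauge transformations for the vector constrained discrete KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Virasoro flows of the constrained discrete KP hierarchy
$L^l=(L^l)_++\sum_{a=1}^m q_a\Delta^{-1}r_a$ are known to commute with two gauge transformations, up to ordinary time flows, when $l=m=1$. We find the transformation law for all $l$ and $m$, for all Virasoro and loop algebra flows of non-negative index, and for every chain of elementary gauge transformations that preserve the constraint. A chain determines a matrix $g\in GL_m(\C((\lambda^{-1})))$, and every matrix occurs. The $k$-th Virasoro flow is shifted by a time flow and by the flow of $-\lambda^kg^{-1}dg/d\lambda$. All the shifts are time flows if and only if $g$ is a scalar series times a constant matrix.
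\end{abstract}
\maketitle

\section{Introduction}

The discrete Kadomtsev-Petviashvili (dKP) hierarchy \cite{Kup,HI} is the analogue of the KP hierarchy in which the difference operator $\Delta$ takes the place of $\partial_x$. Its constrained version (cdKP) requires the negative part of $L^l$ to be a sum of $m$ terms $q_a\Delta^{-1}r_a$, built from eigenfunctions and adjoint eigenfunctions.

New solutions are produced by two elementary gauge transformations, $T_D$ and $T_I$ \cite{CSY,Oevel}. They preserve the constraint when their generating function is one of the $q_a$, $r_a$ \cite{LCH13}, or solves the spectral problem \cite{SLCC,MCCH}. The additional symmetries \cite{OS,LC} are also restricted by the constraint. The corrected Virasoro flows were found in \cite{ANP} for the constrained KP (cKP) hierarchy and in \cite{LLTHC} for the cdKP hierarchy, and the cKP hierarchy has loop algebra symmetries as well \cite{AGNP}.

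The interplay of the two structures has been understood for $m=1$. Aratyn, Nissimov and Pacheva \cite{ANP} proved that $T_D(q)$ commutes with the Virasoro flows of cKP up to time flows, and the integral type is treated in \cite{CH}. Li, Cheng and He \cite{LCH14} proved the same for $T_D(q)$ and $T_I(r)$ in the cdKP hierarchy with $l=m=1$. For $m>1$, both \cite{ANP} and \cite{LCH14} compute the extra term produced by one step. It is remarked in \cite{LCH14} that this term does not give a time flow, so that their theorems fail. On the other hand, the commuting squared eigenfunction flows of KP are known to be compatible with such steps \cite{ANP99}.

In this paper the question is answered for all $l,m\ge1$.
\begin{itemize}
\item The transformations $T_D(q_a)$, $T_I(r_a)$, together with constant changes of basis and of summation constants, generate an action of $G=GL_m(\C((\lambda^{-1})))$.
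\item Every chain of such steps and of spectral steps transforms the Virasoro and loop algebra flows by one explicit formula (Theorem \ref{main}). The theorems of \cite{LCH14} are the cases $l=m=1$, $g=\lambda^{\pm1}$.
\item We decide exactly when the shift is a time flow. For $m>1$ no redefinition within this algebra of flows repairs a single step (Theorem \ref{sharp}), but a family of Virasoro algebras is permuted without any shift (Corollary \ref{exact}).
\item Nothing is left out on either side. For nondegenerate Lax operators no other elementary step preserves the constraint (Lemma \ref{class}), and no other Orlov-Schulman flow can be corrected by terms vanishing with $q$ and $r$ (Proposition \ref{max}).
\end{itemize}

Our tool is a difference version of the Grassmannian description of the vector cKP hierarchy and its gauge transformations \cite{vdL,HvdL1,HvdL2}, in the multi-component form suggested by \cite{ANP99,AGNP}. The rule for conjugating a vector field by a loop is classical \cite{PS}. The work lies in showing that the gauge transformations and the flows, as given by their operator formulas, are such loops and vector fields.

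Section 2 recalls the hierarchy and sets up its phase space. Sections 3 and 4 treat the gauge transformations and the additional symmetries. Section 5 contains the compatibility theorems, and Section 6 concludes.

\section{Background on the dKP hierarchy}

Let $C$ be a commutative $\C$-algebra, for instance $\C$ or a ring of formal power series in the times. Let $F$ be the ring of functions $\Z\to C$. Put $\Lambda(\varphi)(n)=\varphi(n+1)$ and $\Delta=\Lambda-1$. We write $F(\Delta)$ for the ring of operators $P=\sum_{j\le N}p_j\Delta^j$, and $P_+$, $P_-$ for the parts with $j\ge0$ and $j<0$. The adjoint is defined by $\Delta^*=\Lambda^{-1}-1$. The symbol $P(\varphi)$ denotes an action on a function and $P\varphi$ an operator product. For $P=P_+$ the Leibniz rule gives
\begin{equation}\label{id}
\begin{gathered}
(P\varphi\Delta^{-1})_-=P(\varphi)\Delta^{-1},\qquad (\Delta^{-1}\varphi P)_-=\Delta^{-1}P^*(\varphi),\\
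\Delta^{-1}\Delta(\varphi)\Delta^{-1}=\varphi\Delta^{-1}-\Delta^{-1}\Lambda(\varphi).
\end{gathered}
\end{equation}

Let $W=1+\sum_{j\ge1}w_j\Delta^{-j}$ and $L=W\Delta W^{-1}$. The cdKP hierarchy consists of the constraint
\begin{equation}\label{con}
\cL:=L^l=B+q\Delta^{-1}r,\qquad B=\Delta^l+\sum_{j=0}^{l-1}v_j\Delta^j,
\end{equation}
with a row $q=(q_1,\dots,q_m)$ and a column $r=(r_1,\dots,r_m)^{\rm T}$, and of the equations
\begin{equation}\label{flow}
\partial_{t_j}W=-(L^j)_-W,\qquad \partial_{t_j}q=(L^j)_+(q),\qquad \partial_{t_j}r=-(L^j)_+^*(r).
\end{equation}
The coefficient $v_{l-1}$ has to be kept. For $l=1$, for example, $\partial_{t_1}v_0=\Delta(q\Lambda^{-1}(r))$.

The Orlov-Schulman operators are (cf. \cite{LC})
\[
\Gamma=n\Lambda^{-1}+\sum_{j=1}^Kjt_j\Delta^{j-1},\qquad M=W\Gamma W^{-1},\qquad \cM=\tfrac1lML^{1-l},
\]
where $t_j\in C$ and $\Lambda^{-1}$ is expanded in negative powers of $\Delta$. Then $[\Delta,\Gamma]=[L,M]=[\cL,\cM]=1$. The number $K$ is arbitrary, and infinitely many formal times are covered by the inverse limit over $K$.

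The additional flows contain the functions $\cL^i(q)$ and $(\cL^*)^j(r)$, which depend on summation constants. For $m>1$ the gauge transformations depend on them too. We therefore make these constants part of the data. Put
\[
\cH=F(\Delta)\oplus F((\lambda^{-1}))^m,\qquad \cH_-=F(\Delta)_-\oplus\lambda^{-1}F[[\lambda^{-1}]]^m,
\]
where the second summands consist of rows. Difference operators act on the first summand by left multiplication, and on the second coefficientwise. On the first summand we also let $z$ and $\partial_z$ be right multiplication by $\Delta$ and $\Gamma$, and we put $\lambda=z^l$. Thus $[\partial_z,z]=1$, and $P$ stands for the function $P((1+z)^ne^{\sum t_jz^j})$.

A \emph{state} is an $F$-submodule $U\subset\cH$ such that
\begin{equation}\label{state}
\cH=U\oplus\cH_-,\qquad \Delta U\subset U,\qquad \lambda U\subset U.
\end{equation}
Let $\pi_+$ and $\pi_-$ be the projections onto $U$ and $\cH_-$, and let $\equiv$ denote congruence modulo $\cH_-$. There are a unique $\Psi\in U$ with $\Psi\equiv(1,0)$ and, for $j\ge0$, a unique column $Z_j=(Z_{j,a})_{a=1}^m$ of elements of $U$ with $Z_j\equiv(0,\lambda^jI)$. We have $\Delta Z_j\equiv(R_j,0)$ for a column of functions $R_j$, and therefore $\Delta Z_j=R_j\Psi$. Hence we can write
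\begin{equation}\label{PsiZ}
\begin{gathered}
\Psi=(W,Q),\qquad Q=\sum_{i\ge0}Q_i\lambda^{-i-1},\\
Z_j=\Big(\Delta^{-1}R_jW,\ \lambda^jI+\sum_{i\ge0}S_{ji}\lambda^{-i-1}\Big),\qquad \Delta(S_{ji})=R_jQ_i .
\end{gathered}
\end{equation}
Put $q=Q_0$, $r=R_0$ and $S=I+\sum_iS_{0i}\lambda^{-i-1}$.

\begin{lemma}\label{basic}
{\rm(i)} If the polynomial part of $V$ is $V_+=\sum_j\alpha_j\lambda^j$, then
\[
\pi_+(PW,V)=P_+\Psi+\sum_j\alpha_jZ_j .
\]
{\rm(ii)} The triple $(W,q,r)$ satisfies \eqref{con}, and
\begin{equation}\label{rec}
Q_{i+1}=B(Q_i)+qS_{0i},\qquad R_{j+1}=B^*(R_j)-\Lambda(S_{j0})r .
\end{equation}
That is, $Q_i=\cL^i(q)$ and $R_j=(\cL^*)^j(r)$, with the sums fixed by the state.

{\rm(iii)} States correspond bijectively to triples $(W,q,r)$ satisfying \eqref{con}, together with arbitrary values $S_{0i}(0)$ at $n=0$. As an $F[\Delta,\lambda]$-module, $U$ is generated by $\Psi$ and $Z_0$ with the defining relations
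\begin{equation}\label{rel}
\Delta Z_0=r\Psi,\qquad \lambda\Psi=B\Psi+qZ_0 .
\end{equation}
\end{lemma}

\begin{proof}
The right side of (i) lies in $U$ and is congruent to $(PW,V)$.

Applying (i) to $\lambda\Psi=(\cL W,\lambda Q)\in U$ gives the second relation in \eqref{rel}. Its two components are \eqref{con} and the recursion for $Q_i$. In the same way
\[
\lambda Z_j=(\Delta^{-1}R_j\cL)_+\Psi+Z_{j+1}+S_{j0}Z_0 ,
\]
so $(\Delta^{-1}R_j\cL)_-=\Delta^{-1}R_{j+1}+S_{j0}\Delta^{-1}r$. By \eqref{id} the left side equals $\Delta^{-1}B^*(R_j)+S_{j0}\Delta^{-1}r-\Delta^{-1}\Lambda(S_{j0})r$. This proves (ii).

Given the data in (iii), the first recursion and $\Delta(S_{0i})=rQ_i$ determine $Q$ and $S$. They therefore determine $\Psi$ and $Z_0$ satisfying \eqref{rel}. In any module where \eqref{rel} holds, consider the $F$-span of the elements $\Delta^j\Psi$ and $\lambda^jZ_{0,a}$. It is stable under $\lambda$ because $\lambda\Delta^j\Psi=\Delta^j(B\Psi+qZ_0)$. It is then stable under $\Delta$ because $\Delta\lambda^jZ_0=r\lambda^j\Psi$. In $\cH$ these elements are triangular, so they give a basis of $\cH/\cH_-$. Their span is thus the unique state with the given data, and there are no further relations.
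\end{proof}

The equation $\cL W=W\Delta^l$ expresses $(\Lambda^l-1)(w_j)$ through $\cL$ and $w_1,\dots,w_{j-1}$. Hence the values
\[
v_j(n),\ q_a(n),\ r_a(n)\quad(n\in\Z),\qquad w_j(0),\dots,w_j(l-1),\qquad S_{0i}(0)
\]
are free \emph{coordinates} on the set of states. Every coefficient in \eqref{PsiZ}, at each site $n$, is a polynomial in finitely many of them.

\section{The gauge transformations of the cdKP hierarchy}

For invertible functions $\phi$ and $\rho$ the elementary gauge operators are
\[
T_D(\phi)=\Lambda(\phi)\Delta\phi^{-1},\qquad T_I(\rho)=\Lambda^{-1}(\rho^{-1})\Delta^{-1}\rho .
\]
A product $T$ of such operators, of total order $d$, acts by $\wt W=TW\Delta^{-d}$ and $\wt\cL=T\cL T^{-1}$. The spectral problems $\cL(\phi)=c\phi$ and $\cL^*(\rho)=c\rho$, with $c\in C$, are understood as
\begin{align}
\Delta(\chi)&=r\phi,& B(\phi)+q\chi&=c\phi,\label{sp}\\
\Delta(\sigma)&=\rho q,& B^*(\rho)-\Lambda(\sigma)r&=c\rho,\label{asp}
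\end{align}
for a column $\chi$ and a row $\sigma$. The two choices of generating function in the next lemma are those of \cite{SLCC,MCCH}. We check, at a fixed time, that there are no others.

\begin{lemma}\label{class}
Let $C=\C$, and suppose that the Casorati determinants of $q$ and of $r$ vanish nowhere. If $T_D(\phi)$ preserves the form \eqref{con}, then $\phi$ is a constant linear combination of the $q_a$ or solves \eqref{sp}. If $T_I(\rho)$ preserves it, then $\rho$ is a constant linear combination of the $r_a$ or solves \eqref{asp}.
\end{lemma}

\begin{proof}
Let $T=T_D(\phi)$ and choose $\chi$ with $\Delta(\chi)=r\phi$. By \eqref{id},
\[
(T\cL T^{-1})_-=T\big(B(\phi)+q\chi\big)\Delta^{-1}\Lambda(\phi^{-1})-T(q)\Delta^{-1}\Lambda(\chi/\phi).
\]
Write this as $\sum_{i=0}^m\varphi_i\Delta^{-1}\psi_i$. Up to a shift and a nowhere vanishing factor, the Casorati determinant of the $\psi_i$ is that of $1,\chi_1,\dots,\chi_m$, and so that of $r$.

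Suppose that the operator also equals $\sum_{b=1}^m\wt q_b\Delta^{-1}\wt r_b$. Since $\Delta^{-1}=\sum_{j\ge1}\Lambda^{-j}$, we get $\sum_i\varphi_i(n)\psi_i(n')=\sum_b\wt q_b(n)\wt r_b(n')$ for $n'<n$. Take $m+1$ consecutive values of $n'$. It follows that on every half-line $n\ge n_0$ the $m+1$ functions $\varphi_i$ lie in the span of the $m$ functions $\wt q_b$. The spaces of linear relations among the $\varphi_i$ on these half-lines are nonzero, finite-dimensional and nested. So some relation holds on all of $\Z$.

The kernel of $T$ is $\C\phi$. Hence $\kappa_0(B(\phi)+q\chi)+q\kappa\in\C\phi$ for a constant $\kappa_0$ and a constant column $\kappa$, not both zero. If $\kappa_0\neq0$, then replacing $\chi$ by $\chi+\kappa/\kappa_0$ gives \eqref{sp}. If $\kappa_0=0$, then $q\kappa\ne0$ is proportional to $\phi$.

The anti-automorphism $\Delta\mapsto\Delta$, $\varphi(n)\mapsto\varphi(-n)$ interchanges the roles of $q$ and $r$, and sends $T_I(\rho)^{-1}$ to $T_D(\rho(-n))$. It turns the first assertion into the second.
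\end{proof}

We now lift these transformations to states. Put $G=GL_m(\C((\lambda^{-1})))$ and $G_0=GL_m(\C[[\lambda^{-1}]])$. Let $E_{ab}$ be the matrix units, and let $g_a$ be the diagonal matrix with $\lambda$ in place $a$ and $1$ elsewhere. For $d\in\Z$ and $g\in G$ define
\begin{equation}\label{J}
J_{d,g}(P,V)=(P\Delta^{-d},Vg).
\end{equation}
These maps commute with $F$, $\Delta$ and $\lambda$, and $J_{d_2,\tilde g}J_{d_1,g}=J_{d_1+d_2,\,g\tilde g}$.

\begin{lemma}\label{steps}
Let $U$ be a state, and let $b$ run over the indices different from $a$.

{\rm(a)} For $u=u_0+O(\lambda^{-1})\in G_0$, the module $J_{0,u}U$ is a state with
\[
\wt W=W,\qquad \wt q=qu_0,\qquad \wt r=u_0^{-1}r,\qquad \wt S=u_0^{-1}Su .
\]

{\rm(b)} $J_{1,g_a}U$ is a state if and only if $q_a$ is invertible. In that case, with $T=T_D(q_a)$, we have $\wt W=TW\Delta^{-1}$ and
\[
\wt q_a=T(Q_{1,a}),\quad \wt q_b=T(q_b),\quad \wt r_a=\Lambda(q_a^{-1}),\quad \wt r_b=-\Lambda\big((S_{00})_{ba}/q_a\big).
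\]

{\rm(c)} $J_{-1,g_a^{-1}}U$ is a state if and only if $r_a$ is invertible. In that case, with $T=T_I(r_a)$, we have $\wt W=TW\Delta$ and
\begin{gather*}
\wt q_a=\Lambda^{-1}(r_a^{-1}),\qquad \wt q_b=\Lambda^{-1}(r_a^{-1})(S_{00})_{ab},\\
\wt r_a=(T^{-1})^*(R_{1,a}),\qquad \wt r_b=(T^{-1})^*(r_b).
\end{gather*}
\end{lemma}

\begin{proof}
Write $J$ for the map in question. Only the first condition in \eqref{state} needs checking, and it says that $\cH=U\oplus J^{-1}\cH_-$.

In (a), $J$ preserves $\cH_-$, and $\wt\Psi=J\Psi$, $\wt Z_0=u_0^{-1}JZ_0$.

In (b), $J^{-1}\cH_-$ is the kernel of the functional $(P,V)\mapsto\res_\lambda V_a$ on $\cH_-\oplus F\Psi$. This module meets $U$ in $F\Psi$, and the functional takes the value $q_a$ at $\Psi$. This proves the criterion. Since $T$ is monic and $T(q_a)=0$, the normalized elements are
\[
\wt\Psi=J(T\Psi),\quad \wt Z_{0,a}=J(q_a^{-1}\Psi),\quad \wt Z_{0,b}=J\big(Z_{0,b}-(S_{00})_{ba}q_a^{-1}\Psi\big).
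\]

In (c), $J^{-1}\cH_-$ is the kernel, on $\cH_-\oplus FZ_{0,a}$, of the coefficient of $\Delta^{-1}$ in $P$. This functional takes the value $\Lambda^{-1}(r_a)$ at $Z_{0,a}$. The normalized elements are $\wt\Psi=J(\Lambda^{-1}(r_a^{-1})Z_{0,a})$ and
\begin{align*}
\wt Z_{0,a}&=J\big(Z_{1,a}-\Lambda^{-1}(R_{1,a}/r_a)Z_{0,a}\big),\\
\wt Z_{0,b}&=J\big(Z_{0,b}-\Lambda^{-1}(r_b/r_a)Z_{0,a}\big).
\end{align*}
In each case $\wt W$ and $\wt q$ are read off from $\wt\Psi$, and $\wt r$ from $\Delta\wt Z_0=\wt r\,\wt\Psi$.
\end{proof}

Steps (b) and (c) are the transformations used in \cite{LCH13,LCH14}. Step (a) is an arbitrary constant change of the basis $q_a$, combined with an arbitrary change of the summation constants. The remaining steps will be called \emph{spectral}.

\begin{lemma}\label{spec}
{\rm(d)} Solutions of \eqref{sp} correspond to $F[\Delta]$-linear maps $\omega:U\to F$ with $\omega\lambda=c\,\omega$, through $\phi=\omega(\Psi)$ and $\chi=\omega(Z_0)$. If $\phi$ is invertible, then $J_{1,I}\ker\omega$ is a state with $\wt W=T_D(\phi)W\Delta^{-1}$.

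{\rm(e)} Solutions of \eqref{asp} correspond to elements $y\in\cH_-$ with $\Delta y\in U$ and $(\lambda-c)y\in U$, through $y=(\Delta^{-1}\rho W,\ \sigma\lambda^{-1}+\cdots)$. If $\rho$ is invertible, then $J_{-1,I}(U\oplus Fy)$ is a state with $\wt W=T_I(\rho)W\Delta$.
\end{lemma}

\begin{proof}
The correspondence in (d) follows from the presentation \eqref{rel}. The module $\ker\omega$ is stable under $\Delta$ and $\lambda$. We have $U=\ker\omega\oplus F\Psi$ and $J_{1,I}^{-1}\cH_-=\cH_-\oplus F\Psi$. So we obtain a state, and $\wt\Psi=J_{1,I}(T_D(\phi)\Psi)$.

For (e), put $x=(\Delta^{-1}\rho B)_+\Psi+\sigma Z_0\in U$. If $\Delta(\sigma)=\rho q$, then \eqref{id} and \eqref{rel} give
\[
\Delta x=\big(\rho\lambda-B^*(\rho)+\Lambda(\sigma)r\big)\Psi .
\]
Given a solution of \eqref{asp}, the element $y=(\lambda-c)^{-1}x$ therefore satisfies $\Delta y=\rho\Psi$ and has the stated form. Conversely, given $y$, we have $\Delta y=\rho\Psi$ for some $\rho$. Then $(\lambda-c)y=x$ by Lemma \ref{basic}(i), and \eqref{asp} follows.

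The module $U\oplus Fy$ is stable under $\Delta$ and $\lambda$. The coefficient of $\Delta^{-1}$ in $y$ is $\Lambda^{-1}(\rho)$. If it is invertible, then $\cH_-=Fy\oplus J_{-1,I}^{-1}\cH_-$. So we obtain a state, and $\wt\Psi=J_{-1,I}(\Lambda^{-1}(\rho^{-1})y)$.
\end{proof}

A \emph{chain} is a finite sequence of steps (a)--(e), each applied to the result of the preceding one. Its \emph{order} $d$ is the order of the total gauge operator $T$. Its \emph{matrix} $g\in G$ is the product, from left to right, of the matrices $u$, $g_a$, $g_a^{-1}$, $I$, $I$ attached to its steps.

A chain without spectral steps sends $U$ to $J_{d,g}U$, where $d=\deg\det g$. Its result thus depends only on $g$. By the Smith normal form, every $g\in G$ lies in $G_0\,g_1^{\mu_1}\cdots g_m^{\mu_m}G_0$ for some $\mu\in\Z^m$, and so is the matrix of such a chain. This is the action of $G$ announced in the introduction. It is defined on generic states, by the following lemma.

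\begin{lemma}\label{dense}
Fix a chain without spectral steps. A polynomial in the coordinates which vanishes at all complex states produced by this chain is zero.
\end{lemma}

\begin{proof}
Let $\Bbbk\subset\C$ be a countable field containing the coefficients of the polynomial and of the matrices of the steps. Call a state generic if its coordinates are algebraically independent over $\Bbbk$. Generic states exist, since there are countably many coordinates.

Step (a) and its inverse are polynomial over $\Bbbk$. Steps (b) and (c) are given by mutually inverse formulas over $\Bbbk$, valid for every $C$. They define an isomorphism between the coordinate ring localized at all $q_a(n)$ and the same ring localized at all $r_a(n)$. Hence each step is defined at a generic state and produces a generic state. A nonzero polynomial over $\Bbbk$ does not vanish there.
\end{proof}

\section{Additional symmetries of the cdKP hierarchy}

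Let $\mathfrak g$ be the Lie algebra of the operators $D=(f,h,A)$ on $\cH$ given by
\begin{equation}\label{D}
D(P,V)=\big((f(\lambda)\partial_\lambda+h(z))P,\ fV'+VA\big).
\end{equation}
Here $f\in\C[\lambda]$, $h\in\C((z^{-1}))$ and $A=\sum_pA_p\lambda^p\in gl_m(\C((\lambda^{-1})))$. We have put $\partial_\lambda=l^{-1}z^{1-l}\partial_z$, and a prime on a series in $\lambda$ means $d/d\lambda$.

The operator $D$ commutes with $F[\Delta]$, and $[D,\lambda]=f(\lambda)$. For $\eps^2=0$ this gives
\begin{equation}\label{comm}
\lambda(1-\eps D)=(1-\eps D)(\lambda+\eps f(\lambda)).
\end{equation}
Since $f$ is a polynomial, $U_\eps=(1-\eps D)U[\eps]$ is a state over $C[\eps]$. Its first order term defines a vector field $\partial_D$ on the set of states.

To write this vector field down, put
\[
H=\cM f(\cL)+h(L),\qquad (fQ'+QA)_+=\sum_j\alpha_j\lambda^j,\qquad Y=\sum_j\alpha_j\Delta^{-1}R_j ,
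\]
and define $\beta_j$ by $(fS'+(S-I)A)_+=\sum_j\beta_j\lambda^j$. Then $\Delta(\beta_j)=r\alpha_j$. So the sums in $Y(q)$ and $Y^*(r)$ can be fixed by $Y(q)=\sum_j\alpha_jS_{j0}$ and $Y^*(r)=-\sum_j\Lambda(\beta_j)R_j$.

\begin{lemma}\label{flows}
We have $[\partial_{D_1},\partial_{D_2}]=\partial_{[D_1,D_2]}$, and
\begin{align}
\partial_DW&=(-H_-+Y)W,\qquad \partial_D\cL=[-H_-+Y,\cL],\label{dW}\\
\partial_Dq&=H_+(q)+Y(q)-\res_\lambda(fQ'+QA),\label{dq}\\
\partial_Dr&=-H_+^*(r)-Y^*(r)+\sum_{j\ge0}A_jR_j.\label{dr}
\end{align}
The fields $\partial_{t_j}:=\partial_{(0,z^j,0)}$, $j\ge1$, are the flows \eqref{flow}. Every $\partial_D$ is a symmetry of these flows.
\end{lemma}

\begin{proof}
For $x\in\cH$ put
\begin{equation}\label{xeps}
x_\eps=x-\eps\pi_-Dx=(1-\eps D)(x+\eps\pi_+Dx).
\end{equation}
If $x\in U$, then $x_\eps\in U_\eps$ and $x_\eps\equiv x$. So $\Psi_\eps$ and $(Z_0)_\eps$ are the normalized elements of $U_\eps$. Now $D\Psi=(HW,fQ'+QA)$, and Lemma \ref{basic}(i) gives
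\[
\partial_D\Psi=-D\Psi+H_+\Psi+\sum_j\alpha_jZ_j .
\]
The two components of this equation give \eqref{dW} and \eqref{dq}.

Next let $x=(\Delta^{-1}\rho W,V)$ satisfy $\Delta x=\rho\Psi$. Then $\Delta x_\eps$ lies in $U_\eps$ and is congruent to an element $(\rho_\eps,0)$, so $\Delta x_\eps=\rho_\eps\Psi_\eps$. The first order term of this equation is
\[
(\partial_D\rho)\Psi=\Delta\pi_+Dx-\rho\,\pi_+D\Psi .
\]
Write $(fV'+VA)_+=\sum_j\gamma_j\lambda^j$, so that $\Delta(\gamma_j)=\rho\alpha_j$. Then $\pi_+Dx=(\Delta^{-1}\rho H_+)_+\Psi+\sum_j\gamma_jZ_j$, and \eqref{id} yields
\begin{equation}\label{drho}
\partial_D\rho=-H_+^*(\rho)+\sum_j\Lambda(\gamma_j)R_j .
\end{equation}
For $x=Z_0$ we have $\gamma_j=A_j+\beta_j$, which gives \eqref{dr}.

The commutation relation follows from
\[
(1-\eps_2D_2)(1-\eps_1D_1)=(1-\eps_1\eps_2[D_1,D_2])(1-\eps_1D_1)(1-\eps_2D_2).
\]
For $D=(0,z^j,0)$, equations \eqref{dW}--\eqref{dr} are \eqref{flow}. A general $D$ depends explicitly on $t_j$ through $\Gamma$, with derivative $[D,(0,z^j,0)]$. This cancels the bracket $[\partial_{t_j},\partial_D]$ of the vector fields, which is the symmetry condition.
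\end{proof}

In particular the fields $\partial_{t_j}$ commute. A formal power series solution of \eqref{con}, \eqref{flow} is determined by its value at $t=0$. Hence every such solution comes from a state moving under these fields.

Two families of flows are of special interest. For $D_k=(\lambda^k,0,\frac k2\lambda^{k-1}I)$, $k\ge0$, write $\partial_k^*=\partial_{D_k}$. Lemma \ref{flows} gives
\begin{gather}
\partial_k^*\cL=[-(\cM\cL^k)_-+X_{k-1},\cL],\label{vir}\\
X_{k-1}=\sum_{j=0}^{k-2}\Big(j-\frac{k-2}2\Big)Q_{k-2-j}\Delta^{-1}R_j,\notag\\
\partial_k^*q=(\cM\cL^k)_+(q)+X_{k-1}(q)+\tfrac k2Q_{k-1},\notag\\
\partial_k^*r=-(\cM\cL^k)_+^*(r)-X_{k-1}^*(r)+\tfrac k2R_{k-1}.\notag
\end{gather}
These are the Virasoro flows of \cite{ANP,LLTHC,LCH14}. For $\partial_A:=\partial_{(0,0,A)}$ we get
\begin{equation}\label{loop}
\partial_A\cL=[Y_A,\cL],\qquad Y_A=\sum_{p\ge1}\ \sum_{i+j=p-1}Q_iA_p\Delta^{-1}R_j .
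\end{equation}
These are the difference analogues of the positive loop algebra flows of \cite{AGNP}. For $p\ge0$ the operator $(0,\lambda^p,\lambda^pI)$ is multiplication by $\lambda^p$ and preserves $U$. Therefore
\begin{equation}\label{scalar}
\partial_{\lambda^pI}=-\partial_{t_{lp}}.
\end{equation}
Here and below $\partial_{t_j}$ means $\partial_{(0,z^j,0)}$ also for $j\le0$, when it annihilates $\cL$.

The generating data of a spectral step must move with the flow.

\begin{lemma}\label{move}
In the setting of Lemma \ref{spec}, put $c_\eps=c+\eps f(c)$. Define $\omega_\eps$ on $U_\eps$ by $\omega_\eps((1-\eps D)x)=\omega(x)$, and define $y_\eps$ by \eqref{xeps}. These are spectral data for $U_\eps$ with eigenvalue $c_\eps$. They satisfy
\begin{gather*}
\ker\omega_\eps=(1-\eps D)(\ker\omega)[\eps],\qquad U_\eps\oplus F[\eps]y_\eps=(1-\eps D)(U\oplus Fy)[\eps],\\
\partial_Dc=f(c),\qquad \partial_D\phi=H_+(\phi)+Y(\phi),\qquad \partial_D\rho=-H_+^*(\rho)-Y^*(\rho).
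\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{comm},
\[
(\lambda-c_\eps)(1-\eps D)=(1-\eps D)\big(\lambda-c+\eps(f(\lambda)-f(c))\big),
\]
and the last factor is a polynomial multiple of $\lambda-c$. Hence $\omega_\eps\lambda=c_\eps\omega_\eps$ and $(\lambda-c_\eps)y_\eps\in U_\eps$. The conditions involving $\Delta$ hold because $D$ commutes with $\Delta$. The two equalities of modules follow from the definitions. Finally,
\[
\partial_D\phi=\omega(\pi_+D\Psi)=H_+(\phi)+\sum_j\alpha_j\omega(Z_j),\qquad \Delta(\omega(Z_j))=R_j\phi ,
\]
and the formula for $\rho$ is \eqref{drho} with $x=y$. These expressions also fix the sums in $Y(\phi)$ and $Y^*(\rho)$.
\end{proof}

For the time flows, the lemma says that $c$ is constant, that $\phi$ is an eigenfunction and that $\rho$ is an adjoint eigenfunction. We next show that \eqref{scalar} is the only relation among the isospectral flows of $\cL$. The subscript $\ge1$ denotes the part of a series with positive exponents.

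\begin{lemma}\label{ker}
$\partial_{(0,h,A)}\cL=0$ at every state if and only if $A_{\ge1}(z^l)=h_{\ge1}(z)I$.
\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{dW} and \eqref{scalar}. For necessity take $B=\Delta^l$, $q=s(1+x)^n\mathbf a$ and $r=s\mathbf b$, with all other coordinates zero. Here $s,x\in\C$ with $x\ne-1$, and $\mathbf a$, $\mathbf b$ are a constant row and a constant column.

At $s=0$ the state is $F[\Delta]\oplus F[\lambda]^m$, for which $W=1$ and all $Q_i$, $R_j$, $S_{ji}$ vanish. So \eqref{rec} gives $Q_i=x^{li}q+O(s^2)$, and $R_j=O(s^2)$ for $j\ge1$. Also $Y(q)$ and $Y^*(r)$ are $O(s^2)$. By \eqref{dq} and \eqref{dr},
\[
(\partial_{(0,h,A)}\cL)_-=s^2\,\mathbf a\big(h_{\ge1}(x)I-A_{\ge1}(x^l)\big)\mathbf b\,(1+x)^n\Delta^{-1}+O(s^3).
\]
Since $\mathbf a$, $\mathbf b$ and $x$ are arbitrary, the claim follows.
\end{proof}

The unconstrained hierarchy has a flow for every operator $M^jL^k$. The next result explains why only $\mathfrak g$ is considered here.

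\begin{proposition}\label{max}
Let $H=\sum_{j=0}^NM^jh_j(L)$ with $h_j\in\C((z^{-1}))$. Suppose that a polynomial vector field on the set of states satisfies $\partial W=(-H_-+Y)W$, where the coefficients of $Y=Y_-$ lie in the ideal generated by the $q_a(n)$ and $r_a(n)$. Then $H=\cM f(\cL)+h(L)$ with a polynomial $f$.
\end{proposition}

\begin{proof}
We may assume $N\ge1$ and $h_N\neq0$. At a state with $q=r=0$ we have $Y=0$, $\cL=\cL_+$ and $(\partial\cL)_-=0$. Hence $[\cL,H]_-=0$ at every such state. Moreover
\[
[\cL,H]=\sum_{j<N}M^jp_j(L),\qquad p_{N-1}=Nlz^{l-1}h_N\ne0 .
\]
Take $W=\exp(s\Delta^{1-\kappa}/(1-\kappa))$ with an integer $\kappa\ge2$. Then $L=\Delta$ and $M=\Gamma+s\Delta^{-\kappa}$. The coefficient of $s^{N-1}$ in $[\cL,H]$ is $\Delta^{-\kappa(N-1)}p_{N-1}(\Delta)$. If $N\ge2$, this has a nonzero negative part for large $\kappa$. So $N=1$, and $p_0$ is a polynomial.

Now let $\zeta^l=1$ and $\eta=(1+\zeta x)/(1+x)$, with $x\in\C$ generic. Take $W=1+\eps\eta^n(\Delta-x)^{-1}$. Since $\Delta\eta^n=\eta^n(\eta\Lambda-1)$, every polynomial $p$ satisfies
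\[
p(L)_-=-\eps\,(p(\zeta x)-p(x))\,\eta^n(\Delta-x)^{-1}.
\]
The choice $p=z^l$ shows that $W$ belongs to a state with $q=r=0$. The choice $p=p_0$ then gives $p_0(\zeta x)=p_0(x)$. Thus $p_0=f(z^l)$ and $h_1=l^{-1}z^{1-l}f(z^l)$.
\end{proof}

\section{Additional symmetries versus chains of gauge transformations}

Fix a chain. A tilde marks the objects built from the transformed state. In particular $\wt\cM=\frac1l\wt W\Gamma\Delta^{1-l}\wt W^{-1}$, and $\wt\partial_D$ is the vector field of Section 4 at that state.

The untilded $\partial_D$ acts on the transformed quantities through their dependence on the original state. In a spectral step, the generating data move as in Lemma \ref{move}, along the flow induced on the state to which the step is applied.

\begin{lemma}\label{conj}
For $D=(f,h,A)$ we have $J_{d,g}DJ_{d,g}^{-1}=D^{d,g}$, where
\begin{equation}\label{Dg}
D^{d,g}=\Big(f,\ h+\frac{d}{l}\,\frac f\lambda,\ g^{-1}Ag-fg^{-1}g'\Big).
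\end{equation}
\end{lemma}

\begin{proof}
On the first summand $z^{-d}\partial_\lambda z^d=\partial_\lambda+d/(l\lambda)$. On the second,
\[
\big(f(Vg^{-1})'+Vg^{-1}A\big)g=fV'+V(g^{-1}Ag-fg^{-1}g').\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $l,m\ge1$, and consider any chain, of order $d$ and with matrix $g$. For every $D\in\mathfrak g$, the identity
\begin{equation}\label{law}
\partial_D=\wt\partial_{D^{d,g}}
\end{equation}
holds on the transformed state. In particular the chain commutes with the time flows, and
\begin{equation}\label{lawk}
\partial_A=\wt\partial_{g^{-1}Ag},\qquad
\partial_k^*=\wt\partial_k^*+\frac dl\,\wt\partial_{t_{l(k-1)}}-\wt\partial_{\lambda^kg^{-1}g'}\quad(k\ge0).
\end{equation}
In terms of $\widehat\cM=T\cM T^{-1}$, the action on the Lax operator is
\begin{equation}\label{lawL}
\partial_k^*\wt\cL=\big[-(\widehat\cM\wt\cL^k)_-+\wt X_{k-1}-\wt Y_{\lambda^kg^{-1}g'},\ \wt\cL\big].
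\end{equation}
\end{theorem}

\begin{proof}
By Lemmas \ref{steps} and \ref{spec}, a single step has the form $\wt U=J_{d,g}U^\circ$, where $U^\circ$ is $U$, $\ker\omega$ or $U\oplus Fy$. The flow $\partial_D$ replaces $U^\circ$ by $(1-\eps D)U^\circ[\eps]$. This is the definition of the flow in the first case, and Lemma \ref{move} in the other two. By Lemma \ref{conj}, the transformed state is replaced by
\[
J_{d,g}(1-\eps D)U^\circ[\eps]=(1-\eps D^{d,g})\wt U[\eps].
\]
This is \eqref{law} for one step. Since $D^{d,g}$ again lies in $\mathfrak g$, the composition rule for the maps \eqref{J} gives \eqref{law} for a chain. The choices $D=(0,z^j,0)$, $D=(0,0,A)$ and $D=D_k$ give the particular cases.

Finally, $T=\wt W\Delta^dW^{-1}$ and $\Delta^d\Gamma\Delta^{-d}=\Gamma+d\Delta^{-1}$. Hence $\widehat\cM=\wt\cM+\frac dl\wt\cL^{-1}$, and \eqref{lawL} follows from \eqref{vir}, \eqref{loop} and \eqref{lawk}.
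\end{proof}

\noindent{\bf Remark}: The papers \cite{ANP,LCH14} use $\widehat\cM$ as the transformed Orlov-Schulman operator. For $l=m=1$ and $g=\lambda^{\pm1}$, the last term of \eqref{lawL} contributes $\pm\partial_{t_{k-1}}\wt L$ by \eqref{scalar}. These are the two theorems of \cite{LCH14}. With $\wt\cM$, which depends on the transformed state alone, the shift is twice as large. For $g=g_a^{\pm1}$ and $m>1$, the last term of \eqref{lawL} is the extra term found in those papers. A chain of spectral steps has $g=I$, so \eqref{lawL} has no extra term for any $m$, but each eigenvalue moves according to $\partial_k^*c=c^k$.

\medskip
The \emph{shift} of $D$ under a chain is the vector field $\partial_{D^{d,g}-D}$. Call it \emph{ordinary} if it acts on the Lax operator of every state as one fixed finite linear combination of time flows. For a chain without spectral steps, Lemma \ref{dense} shows that it is equivalent to require this only at the transformed states.

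\begin{theorem}\label{sharp}
Consider a chain with matrix $g$.
\begin{enumerate}
\item[(i)] The shift of $D_k$ is ordinary if and only if $(\lambda^kg^{-1}g')_{\ge1}$ is a scalar matrix.
\item[(ii)] The shifts of all $D_k$ are ordinary if and only if $g=s(\lambda)u_0$, with $s\in\C((\lambda^{-1}))$ and $u_0\in GL_m(\C)$.
\item[(iii)] Suppose that the chain consists of steps {\rm(b)} and {\rm(c)}. Let $\mu_a$ be the number of steps $T_D(q_a)$ minus the number of steps $T_I(r_a)$, and fix $k\ge2$. The shift of $D_k$ is ordinary if and only if all $\mu_a$ have a common value $\mu$. In that case
\[
\partial_k^*=\wt\partial_k^*+\mu\,\frac{l+m}{l}\,\wt\partial_{t_{l(k-1)}} .
\]
\item[(iv)] Let $m\ge2$ and $k\ge2$. There is no $D=(\lambda^k,h,A)\in\mathfrak g$ whose shift under a single step $T_D(q_a)$ or $T_I(r_a)$ is ordinary.
\end{enumerate}
\end{theorem}

\begin{proof}
Subtracting time flows changes only the entry $h$, by an arbitrary polynomial in $z$ without constant term. By Lemma \ref{ker}, a field $\partial_{(0,h,A)}$ is therefore ordinary exactly when $A_{\ge1}$ is scalar. Together with \eqref{Dg} this proves (i).

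The condition in (i) holds for all $k$ exactly when $g^{-1}g'$ is scalar. In that case all entries of $g$ satisfy the same first order linear equation. Their ratios to a fixed nonzero entry have zero derivative and are constant, so $g=s(\lambda)u_0$. The converse is clear, and (ii) follows.

In (iii) we have $\lambda^kg^{-1}g'=\lambda^{k-1}\sum_a\mu_aE_{aa}$ and $d=\sum_a\mu_a$. Apply (i), \eqref{lawk} and \eqref{scalar}.

In (iv), $g=g_a^{\pm1}$ is diagonal, so $g^{-1}Ag-A$ has zero diagonal. The diagonal of $g^{-1}Ag-A-\lambda^kg^{-1}g'$ is thus $\mp\lambda^{k-1}E_{aa}$, which is not scalar.
\end{proof}

\noindent{\bf Remark}: By (iii), the statement of \cite{LCH14} does hold for every $m$ once the single step is replaced by a full cycle through $q_1,\dots,q_m$. General chains can behave quite differently. Let $m=2$. Apply $T_D(q_1)$ twice, then step (a) with $u=I+E_{12}$, and then $T_I(r_1)$ twice. This chain has $d=0$ and $g=I+\lambda^2E_{12}$, so
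\[
\partial_0^*\wt\cL=[-\wt\cM_-,\wt\cL]-2\,[\wt q_1\Delta^{-1}\wt r_2,\wt\cL].
\]
Thus even the lowest flow, which defines the string equation, is shifted.

\medskip
The shift disappears if the Virasoro algebra is allowed to vary along the orbit.

\begin{corollary}\label{exact}
For $\nu\in\C$ and $\Theta\in gl_m(\C((\lambda^{-1})))$ put
\[
\partial_k^{\nu,\Theta}=\partial_k^*+\nu\,\partial_{t_{l(k-1)}}+\partial_{\lambda^k\Theta},\qquad k\ge0 .
\]
Then $[\partial_j^{\nu,\Theta},\partial_k^{\nu,\Theta}]=(k-j)\partial_{j+k-1}^{\nu,\Theta}$. Every chain carries $\partial_k^{\nu,\Theta}$ exactly to $\wt\partial_k^{\,\tilde\nu,\tilde\Theta}$, where
\[
\tilde\nu=\nu+d/l,\qquad \wt\Theta=g^{-1}\Theta g-g^{-1}g' .
\]
\end{corollary}

\begin{proof}
Let $\nabla=(1,\nu\lambda^{-1},\Theta)$ and $\Pi=(0,0,I)$. The field $\partial_k^{\nu,\Theta}$ belongs to the operator $\lambda^k\nabla+\frac k2\lambda^{k-1}\Pi$. We have $[\nabla,\lambda]=1$, and $\Pi$ commutes with $\nabla$ and $\lambda$. So these operators satisfy the stated relations, and Lemma \ref{flows} transfers them to the fields. The second claim is \eqref{law}.
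\end{proof}

\section{Conclusions and Discussions}

For all $l$ and $m$, a chain of gauge transformations acts on the additional symmetries of the cdKP hierarchy as a matrix $g(\lambda)$ acts on a connection. When $m=1$ the term $g^{-1}g'$ is scalar, which is why only time flows appeared in \cite{LCH14}. When $m>1$ it produces loop algebra flows, except in the cases listed in Theorem \ref{sharp}.

The proofs of Theorem \ref{main} and Corollary \ref{exact}, and of the lemmas they rely on, use only the Leibniz rule, the identities \eqref{id} and $[\Delta,\Gamma]=1$. They remain valid under the substitutions $F\to C[[x]]$, $\Delta\to\partial_x$, $\Delta^*\to-\partial_x$, $\Lambda\to1$ and $n\to x$. The same transformation law therefore holds for the continuous cKP hierarchy, and extends the compatibility theorem of \cite{ANP} to all $m$ and all chains.

We have not treated the flows built from negative powers of $\cL$, which were constructed for cKP in \cite{AGNP} and need extra data at $\lambda=0$. Nor have we treated the lift of the action of $G$ to tau functions, where a central extension is to be expected.

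\end{document}
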